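\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathbb{F}_p}
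\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}

\title{On Picard groups of blocks with a self-centralising normal $p$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $b$ be a block of a finite group $G$, and suppose that some normal $p$-subgroup $N$ of $G$ is self-centralising in a defect group of $b$. For odd $p$ we show that all Morita auto-equivalences of $b$ have endopermutation source, and that they have linear source when $N$ is self-centralising in $G$. Nothing is assumed about $G/N$. For $p=2$ the same holds if $N$ is quaternion-free or is itself the defect group.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a $p$-modular system $(K,\cO,k)$, where $k$ is algebraically closed and $K$ has characteristic zero and contains enough roots of unity for all groups considered. For a block $b$ of $\cO G$, the isomorphism classes of invertible $b$-$b$-bimodules form the Picard group $\Pic(b)$. Those with linear source, as $\cO(G\times G)$-modules, form a subgroup $\cL(b)$, and those with endopermutation source form a larger subgroup $\cE(b)$. See~\cite{bkl}.

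It is natural to ask for which blocks these subgroups exhaust $\Pic(b)$. For group algebras of $p$-groups, $\Pic(b)=\cL(b)$ by work of Roggenkamp and Scott~\cite{rs} and Weiss~\cite{we}. Livesey~\cite{li} proved the same equality for blocks with a normal abelian defect group and abelian inertial quotient. Livesey and Marchi~\cite{lm} extended it to blocks with any normal defect group $D$, provided that $D/[D,D]$ has no direct factor of order $2$.

In this article the defect group need not be normal. Recall that a $2$-group is quaternion-free if it has no section isomorphic to $Q_8$. The following is a special case of Theorem~\ref{thm:main}, which also treats equivalences between two different blocks.

\begin{thm*}
Let $b$ be a block of $\cO G$ with defect group $D$, and let $N$ be a normal $p$-subgroup of $G$ with $C_D(N)\leq N$. If $p=2$, assume that $N=D$ or that $N$ is quaternion-free. Then $\Pic(b)=\cE(b)$. If $N=D$ or $C_G(N)\leq NZ(G)$, then $\Pic(b)=\cL(b)$.
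\end{thm*}

The case $N=D$ contains the theorems of~\cite{li} and~\cite{lm}. In general every finite group can occur as $G/N$. For instance, for every prime $p$, the theorem applies to $V\rtimes X$ for any finite group $X$ and any faithful $\Fp X$-module $V$. For odd $p$ we also obtain $\Pic(b)=\cE(b)$ for all blocks of maximal defect of $p$-constrained groups (Corollary~\ref{cor:main}).

For non-normal defect groups, the closest earlier result is the $F^*$-theorem of Roggenkamp and Scott (see Hertweck~\cite{he}). It assumes $C_G(N)\leq N$ and concerns automorphisms of the group ring that stabilise the ideal $I(N)G$ and the augmentation ideal. An arbitrary Morita equivalence is not known in advance either to come from an automorphism or to preserve $I(N)G$, and most of our work addresses these two points. We show first that Morita equivalences between the relevant blocks preserve the dimensions of simple modules, even over $k$ (Theorem~\ref{thm:dim}). We then show, for all $p$, that an equivalence over $\cO$ preserving the ratios of these dimensions comes from a group isomorphism and a linear character (Theorem~\ref{thm:bal}). The extra hypothesis for $p=2$ is needed only in the first step, and we have not been able to remove it.

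We use the following notation. We fix a uniformiser $\pi$ of $\cO$ and put $\varpi=1-\zeta$, where $\zeta$ is a primitive $p$th root of unity. For an $\cO$-module $X$ we write $kX=k\otimes_\cO X$. The augmentation ideal of $\cO N$ is $I(N)$, and $e_\varphi$ is the idempotent of a character $\varphi$. The $p$-part of a group element $g$ is $g_p$. Stable homomorphisms are denoted by $\sHom$. A \emph{Morita bimodule} is one that induces a Morita equivalence. An $\cO G$-$\cO H$-bimodule is an $\cO(G\times H)$-module via $(g,h)m=gmh^{-1}$.

In \S\ref{sec:std} we introduce the blocks to which the problem reduces. Their periodic modules are studied in \S\ref{sec:per} and used in \S\ref{sec:dim} to recover the dimensions of simple modules. In \S\ref{sec:sec} we use perfect isometries to compare elementary abelian normal subgroups. The main theorem is proved in \S\ref{sec:main}.

\section{Standard blocks}\label{sec:std}

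\begin{defi}
Let $Z$ be the group of central $p'$-elements of a finite group $G$. A normal $p$-subgroup $N$ of $G$ is \emph{large} if every $p'$-element of $C_G(N)$ lies in $Z$. We call $G$ \emph{standard} if it has a large subgroup, that is, if $O_p(G)$ is large. In this case $\cO Ge_\varphi$, for $\varphi\in\Irr(Z)$, is a \emph{standard block}.
\end{defi}

If $G$ is standard, then $C_G(O_p(G))=Z(O_p(G))\times Z$. Block idempotents are supported on the $p'$-elements of this subgroup, so $\cO Ge_\varphi$ is indeed a block.

\begin{lem}\label{lem:std}
Let $G$ be standard and $R\leq G$ a $p$-subgroup. Then $C_G(R)$ is standard. If $R$ is normal and lies in $Z(G)$ or in $\Phi(O_p(G))$, then $G/R$ is standard. In each case the group of central $p'$-elements is (the image of) $Z$.
\end{lem}

\begin{proof}
Put $N=O_p(G)$. A $p'$-element centralising $R$ and $C_N(R)$ centralises $N$, by Thompson's $A\times B$ lemma~\cite[Theorem 5.3.4]{go}. For $R$ as in the second statement, a $p'$-element centralising $N/R$ centralises $N$, by coprime action.
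\end{proof}

Call an elementary abelian $p$-subgroup $E$ of a standard group $G$ \emph{regular} if every $p'$-element of $C_G(E)$ lies in $Z$. Equivalently, $C_G(E)$ is the direct product of $Z$ and a $p$-group.

\begin{lem}\label{lem:reg}
Let $G$ have a large subgroup $N$, which is quaternion-free if $p=2$.
\begin{enumerate}
\item Every maximal elementary abelian subgroup of $N$ is regular.
\item If $E$ is maximal among the non-regular elementary abelian $p$-subgroups of $G$, then $kC_G(E)e_\varphi$ has at least two simple modules, for each $\varphi\in\Irr(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following fact: if $R\leq N$, then a $p'$-automorphism of $R$ fixing all elements of order $p$ is trivial. See~\cite[Theorem 5.3.10]{go} for odd $p$ and~\cite{do} for quaternion-free $2$-groups.

(1) Let $E$ be such a subgroup, so that $E=\Omega_1(C_N(E))$. A $p'$-element centralising $E$ centralises $C_N(E)$, and hence $N$ by the $A\times B$ lemma.

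(2) Put $G_1=C_G(E)$ and $N_1=C_N(E)$, which is large in $G_1$. Suppose that $Z<T\leq G_1$ and $T/Z\cong C_q\times C_q$ for a prime $q\neq p$. Then $N_1$ is generated by the $T$-invariant subgroups $C_{N_1}(t)$ for $t\in T\setminus Z$, by~\cite[Theorem 5.3.16]{go}. By the maximality of $E$, all elements of order $p$ in $C_{N_1}(t)$ lie in $E$ and so are fixed by $T$. Therefore $T$ centralises each $C_{N_1}(t)$, and hence $N_1$, a contradiction. So all abelian $q$-subgroups of $G_1/Z$ are cyclic.

Now choose a $p'$-element $t\in G_1$ whose image in $G_1/Z$ has prime order $q$. The map $h\mapsto[t,h]$ is a homomorphism $C_{G_1/Z}(tZ)\to Z$ whose image is a $q$-group. It is trivial on each $q$-element $h$, because $\langle t,h\rangle Z/Z$ is cyclic. Thus $t$ is not conjugate in $G_1$ to $tz$ for $1\neq z\in Z$. The space of functions $f$ on the $p$-regular classes of $G_1$ with $f(zs)=\varphi(z)f(s)$ therefore has dimension at least two.
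\end{proof}

\section{Periodic modules}\label{sec:per}

We write $V_G$ for the cohomological variety of $G$ over $k$, and $V_G(Y)$ for the variety of a module. The variety of a lattice is that of its reduction. We use the following facts from~\cite[Chapter 5]{be}. A module is projective if and only if its variety is zero. The variety of a tensor product is the intersection of the varieties. Restriction and induction correspond to preimage and image. Finally, for $E$ elementary abelian let $V_E^+$ be the complement in $V_E$ of the $V_F$ with $F<E$. By Quillen's stratification, each point of $V_G$ comes from a pair $(E,\alpha)$ with $\alpha\in V_E^+$, and this pair is unique up to conjugacy. We denote the point by $\alpha$ as well.

In this section $R$ is $k$ or $\cO$, and $\varphi$ is a linear character of a central $p'$-subgroup $Z$ of $G$. Modules are finitely generated and $R$-free, and $Z$ acts on them through $\varphi$.

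Let $C$ be a group of order $p$. The lines in $V_{C\times G}=V_C\times V_G$ not contained in $V_G$ are the lines $\ell_\alpha$ through $(1,\alpha)$, for $\alpha\in V_G$. Let $\cP(G)$ be the stable category of those $R(C\times G)$-modules that are projective over $RG$. Let $\cP_\alpha(G)$ be the subcategory of modules with variety contained in $\ell_\alpha$. The next lemma is a form of results of Carlson~\cite{ca} and Benson~\cite{be2}. We include a proof because we also need it over $\cO$.

\begin{lem}\label{lem:lines}$ $
\begin{enumerate}
\item Every $Y\in\cP(G)$ satisfies $\Omega^2Y\cong Y$, and $\cP(G)$ is the orthogonal direct sum of the $\cP_\alpha(G)$.
\item If $\alpha\in V_E^+$, then induction is an equivalence $\cP_\alpha(C_G(E))\to\cP_\alpha(G)$. Its inverse sends a module to the $\alpha$-component of its restriction.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $t$ generate $H^2(C,R)$. As $RC\otimes Y$ is projective, $t$ induces an isomorphism $\Omega^2Y\to Y$. The variety of $Y$ meets the hypersurface $t=0$ only at the origin, so it is a finite union of lines $\ell_\alpha$. Choose $\xi\in H^{2n}(C\times G,k)$ that agrees with $t^n$ on one of these lines and vanishes on the others. After replacing $\xi$ by a suitable $p^m$th power, we may lift it to $R$. Then $e=t^{-n}\xi$ is a stable endomorphism of $Y$, and $e^2-e$ is nilpotent on $kY$ and hence on $Y$. The resulting idempotent splits off the chosen line. Orthogonality follows from the tensor product formula.

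(2) Put $G_1=C_G(E)$ and let $Y\in\cP_\alpha(G_1)$. Suppose that $\ell_\alpha$ lies in the variety of the Mackey summand of $\Res\Ind Y$ indexed by $g$. Then some point of $V_{G_1\cap{}^gG_1}$ maps to $\alpha$ in $V_{G_1}$ and to ${}^g\alpha$ in $V_{{}^gG_1}$. As $E$ is central in $G_1$, Quillen's stratification gives $(E,\alpha)=({}^gE,{}^g\alpha)$. Since $\alpha\in V_E^+$, this forces $g\in G_1$. So the $\alpha$-component of $\Res\Ind Y$ is $Y$, and induction is fully faithful. Its right adjoint is the functor in the statement. This kills no non-zero object, by the restriction formula, so induction is an equivalence.
\end{proof}

For the rest of this section $R=k$ and $G$ is standard. For $\alpha\in V_E$, let $Y_\alpha$ be $kE$, with a generator of $C$ acting as an element of $1+J(kE)$ chosen so that $V_{C\times E}(Y_\alpha)=\ell_\alpha$. Such an element exists by the theory of rank varieties. We regard $kG$-modules as $k(C\times G)$-modules by inflation.

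\begin{lem}\label{lem:local}
Let $\alpha\in V_E^+$.
\begin{enumerate}
\item For a $kG$-module $X$, we have $\alpha\in V_G(X)$ if and only if $\sHom(Y,X)\neq0$ for some $Y\in\cP_\alpha(G)$.
\item $\cP_\alpha(G)$ is non-zero and is not the orthogonal sum of two non-zero triangulated subcategories.
\item If $E$ is regular, then $\cP_\alpha(G)$ has no proper non-zero thick subcategory. If $kC_G(E)e_\varphi$ has more than one simple module, then it has such a subcategory.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lines} we may work with $G_1=C_G(E)$. Inducing $Y_\alpha\otimes\varphi$ from $C\times E\times Z$ gives the module $Q=kG_1e_\varphi$, on which $C$ acts by central elements. For any $k(C\times G_1)$-module $X$,
\[
\sHom^*(Q,X)\cong\hat H^*(C\times E,Y_\alpha^*\otimes X).
\]
As $C\times E$ is a $p$-group, this is non-zero exactly when $\ell_\alpha$ lies in the variety of $X$. This proves (1).

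The indecomposable summands $Q_i$ of $Q$ are the projective indecomposable $kG_1e_\varphi$-modules, and
\[
\sHom^*(Q_i,X)=\hat H^*(C,\Hom_{kG_1}(Q_i,X)).
\]
In particular $\sHom(Q_i,Q_j)=\Hom_{kG_1}(Q_i,Q_j)$. Since $kG_1e_\varphi$ is a block by Lemma~\ref{lem:std}, all the $Q_i$ lie in the same summand of any orthogonal decomposition. No non-zero object is orthogonal to $Q$, so (2) follows.

If $E$ is regular, we are dealing with modules for a $p$-group, and thick subcategories are determined by their varieties~\cite{bcr}. If $kG_1e_\varphi$ has several simple modules and $S$ is one of them, then the thick subcategory defined by $\sHom^*(-,S)=0$ contains some but not all of the $Q_i$.
\end{proof}

Call a point $\alpha\in V_E^+$ regular if $E$ is regular.

\begin{prop}\label{prop:points}
Let $A$ and $B$ be standard blocks of $G$ and $H$. A Morita equivalence between $kA$ and $kB$ induces a bijection $\sigma:V_G\to V_H$ and equivalences $\cP_\alpha(G)\to\cP_{\sigma(\alpha)}(H)$. If $G$ and $H$ satisfy the hypothesis of Lemma~\ref{lem:reg}, then $\sigma$ maps regular points to regular points.
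\end{prop}

\begin{proof}
The Morita equivalence induces an equivalence $\cP(G)\to\cP(H)$, so the first statement follows from Lemmas~\ref{lem:lines}(1) and~\ref{lem:local}(2).

The set $W$ of non-regular points of $V_G$ is the variety of the sum of the modules $\Ind_{E\times Z}^G(1\times\varphi)$ with $E$ non-regular. By Lemma~\ref{lem:local}(1), $\sigma(W)$ is also the variety of a module, and so is closed. Let $E'$ be a maximal non-regular elementary abelian subgroup of $H$. By Lemmas~\ref{lem:reg}(2) and~\ref{lem:local}(3), $\sigma(W)$ contains the image of $V_{E'}^+$, and hence that of $V_{E'}$. So $\sigma(W)$ contains every non-regular point of $V_H$.
\end{proof}

\section{Dimensions of simple modules}\label{sec:dim}

Let $D$ be a $p$-group and $\alpha\in V_D$. Put $\cP=\cP_\alpha(D)$, taken over $k$. Let $\cD$ be the localising subcategory generated by $\cP$ in the stable category of all $k(C\times D)$-modules. We need three facts about $\cD$.
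\begin{enumerate}
\item[(D1)] The inclusion of $\cD$ has a symmetric monoidal right adjoint $\Gamma$, and $\cD$ is a tensor triangulated category with unit $\one=\Gamma k$. Its compact objects are those of $\cP$. If $X$ is finitely generated, then every summand of $\Gamma X$ is dualisable. The tensor product of a compact object and a dualisable object is compact. See~\cite{ri} and~\cite[\S3]{bikp}.
\item[(D2)] Every non-zero object of $\cP$ generates $\cP$ as a thick subcategory~\cite{bcr}, and hence generates $\cD$ as a localising subcategory.
\item[(D3)] The Euler characteristic $\chi(X)$ of a dualisable object $X$, that is, the composite $\one\to X\otimes X^\vee\to\one$, is additive on distinguished triangles. This is May's theorem~\cite{ma,gps}. It applies because $\cD$ is monoidally equivalent to a Bousfield localisation of the stable module category.
\end{enumerate}
The next proof shows that certain equivalences between such categories send the unit to an invertible object. This is a local analogue of a theorem of Carlson and Rouquier~\cite{cr} on stable equivalences for $p$-groups.

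\begin{thm}\label{thm:dim}
Let $A$ and $B$ be standard blocks of $G$ and $H$. If $p=2$, assume that $G$ and $H$ have quaternion-free large subgroups. If $M$ is a Morita $kA$-$kB$-bimodule, then $\dim(M\otimes_{kB}S)=\dim S$ for every simple $kB$-module $S$.
\end{thm}

\begin{proof}
By symmetry it suffices to prove that $\dim(M\otimes_{kB}S)\leq\dim S$. By Lemma~\ref{lem:reg}(1) there is a regular subgroup $E\leq O_p(G)$. Choose $\alpha\in V_E^+$. By Proposition~\ref{prop:points}, the corresponding point $\beta$ lies in $V_{E'}^+$ for a regular $E'\leq H$. Let $D$ and $D'$ be the Sylow $p$-subgroups of $C_G(E)$ and $C_H(E')$.

By Lemma~\ref{lem:lines}(2) we obtain an equivalence from $\cP=\cP_\alpha(D)$ to $\cP'=\cP_\beta(D')$. Induction and the Morita equivalence preserve direct sums, so it extends to an equivalence $\Theta:\cD\to\cD'$ of the localising subcategories. By adjunction,
\begin{equation}\label{eq:theta}
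\Theta\bigl(\Gamma\Res(M\otimes_{kB}L)\bigr)\cong\Gamma'\Res L
\end{equation}
for every $kB$-module $L$. The trivial $kD$-module is a summand of the restriction of a finitely generated $kA$-module, so $X'=\Theta(\one)$ is dualisable. Likewise $X=\Theta^{-1}(\one')$ is dualisable.

We claim that $X\otimes X^\vee\cong\one$. Take $L$ of dimension prime to $p$, for example a module induced from a linear character of a subgroup of $p'$-index. By~(\ref{eq:theta}), $\Gamma'\Res L$ is an iterated extension of $\dim(M\otimes_{kB}L)$ copies of $X'$. So (D3) gives
\[
\dim(M\otimes_{kB}L)\,\chi(X')=\dim L,
\]
and $\chi(X')$ is invertible. Therefore $\one'$ is a summand of $X'\otimes X'^\vee$. In the same way $X\otimes X^\vee\cong\one\oplus W$ for some $W\in\cD$.

For $Y\in\cP$ define
\begin{align*}
s(Y)&=\dim\sHom(Y,\one)=\dim\sHom(Y,k),\\
\epsilon(Y)&=\dim\sHom(Y\oplus\Omega Y,Y),\\
\Psi(Y)&=\Theta^{-1}(\Theta Y\otimes X'^\vee)\otimes X^\vee\in\cP.
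\end{align*}
We have
\[
\sHom(\Psi Y,\one)\cong\sHom(\Theta Y\otimes X'^\vee,\one')\cong\sHom(\Theta Y,X')\cong\sHom(Y,\one),
\]
so $s(\Psi Y)=s(Y)$. Now $s(Y)$ is the minimal number of generators of the projective-free part of $Y$. Hence $\epsilon(\Psi^nY)$ is bounded independently of $n$. On the other hand,
\[
\epsilon(Y\otimes X^\vee)=\epsilon(Y)+\dim\sHom(Y\oplus\Omega Y,Y\otimes W),
\]
and similarly tensoring with $X'^\vee$ does not decrease the corresponding invariant on $\cP'$. Suppose that $W\neq0$ and $Y\neq0$. By (D2), $Y\otimes W\neq0$ and then $\sHom^*(Y,Y\otimes W)\neq0$. Since $\Omega^2Y\cong Y$, the last term above is positive. Thus $\Psi$ strictly increases $\epsilon$ on non-zero objects. This contradiction proves the claim.

Now let $Y=\Ind_{C\times E}^{C\times D}(Y_\alpha)\otimes X$, which is a non-zero object of $\cP$. By the claim,
\[
\sHom(\Theta Y,k)\cong\sHom(Y,X)\cong\sHom_{C\times E}(Y_\alpha,k)\cong k.
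\]
As $\Res_{D'}S$ is an iterated extension of trivial modules, it follows that
\[
\dim\sHom(\Theta Y,\Res S)\leq\dim S.
\]
Put $\tilde S=M\otimes_{kB}S$. Since $E\leq O_p(G)$ acts trivially on the simple module $\tilde S$, the space
\[
\sHom(Y,\Res\tilde S)\cong\sHom_{C\times E}(Y_\alpha\otimes X,\tilde S)
\]
has dimension $s(Y)\dim\tilde S\geq\dim\tilde S$. By~(\ref{eq:theta}) this space is isomorphic to $\sHom(\Theta Y,\Res S)$, so $\dim\tilde S\leq\dim S$.
\end{proof}

\begin{defi}
A Morita $A$-$B$-bimodule $M$ is \emph{balanced} if the ratio $\dim(M\otimes_BS)/\dim S$ is the same for all simple $kB$-modules $S$.
\end{defi}

\begin{lem}\label{lem:normal}
Let $A$ and $B$ be blocks of groups with normal Sylow $p$-subgroups. Then every Morita $A$-$B$-bimodule is balanced.
\end{lem}

\begin{proof}
If $P$ is a normal Sylow subgroup, the projective cover of a simple module $S$ has dimension $|P|\dim S$. So the dimensions of the simple modules form a positive eigenvector of the Cartan matrix. By the Perron--Frobenius theorem, such an eigenvector is unique up to a scalar.
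\end{proof}

\section{Perfect isometries and normal subgroups}\label{sec:sec}

In this section $G$ and $H$ are arbitrary finite groups, and $\varphi$ and $\varphi'$ are linear characters of central $p'$-subgroups $Z\leq G$ and $Z'\leq H$. Put $A=\cO Ge_\varphi$ and $B=\cO He_{\varphi'}$. Let $M$ be a Morita $A$-$B$-bimodule with character $\mu$. The associated perfect isometry~\cite{br90} sends a class function $f$ belonging to $B$ to
\[
(Mf)(g)=\frac1{|H|}\sum_{h\in H}\mu(g,h)f(h).
\]
If class functions are viewed as central linear forms, then $(Mf)(a)=f(\tr(a))$. Here $\tr(a)\in B/[B,B]$ is the Hattori--Stallings trace of $a\in A$ on the projective right module $M$. The inverse of $f\mapsto Mf$ is given in the same way by $M^*$.

Consequently $\cO$-valued functions correspond to $\cO$-valued functions. Moreover, let $f$ be $\cO$-valued and let $\fc$ be an ideal of $\cO$. If $\mathfrak A\lhd A$ and $\mathfrak B\lhd B$ are the largest ideals mapped into $\fc$ by $Mf$ and $f$ respectively, then
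\begin{equation}\label{eq:ideals}
\mathfrak AM=M\mathfrak B.
\end{equation}

For a $p$-element $u\in G$, let $\delta_u$ be the operator that multiplies a class function by the characteristic function of the $p$-section of $u$. Let $\kappa_u$ be the class function that takes the value $\varphi(z)$ on the conjugates of $uz$, for $z\in Z$, and is zero elsewhere. We use the same notation for $H$. Fix a Sylow $p$-subgroup $Q$ of $H$ and put
\[
X_0=\Ind_{Q\times Z'}^H(1\times\varphi').
\]
This is a $B$-lattice of rank prime to $p$ on which $O_p(H)$ acts trivially.

Call an element $u\in G$ of order $p$ \emph{unibranch} if $V_{\langle u\rangle\times H}(M)$ is a single line, and likewise for elements of $H$. This definition also makes sense for Morita bimodules over $k$.

\begin{lem}\label{lem:partner}$ $
\begin{enumerate}
\item If $A$ and $B$ are standard blocks, then all elements of order $p$ are unibranch, for any Morita $kA$-$kB$-bimodule.
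\item If $u\in G$ is unibranch, then its line is the image of $V_{\langle(u,v)\rangle}$ for an element $v\in H$ of order $p$. This element is unique up to conjugacy, and we call it a \emph{partner} of $u$.
\item Let $u$ and $v$ be unibranch partners, or let $u=v=1$. Then $M\delta_v=\delta_uM$ and $|C_G(u)|_p=|C_H(v)|_p$.
\item Suppose that $M$ is balanced. Then $M\otimes_BX_0$ has rank prime to $p$, and there is $c\in\cO^\times$ such that $M\kappa_v\equiv c\kappa_u\pmod\varpi$ for all pairs $(u,v)$ as in (3).
\end{enumerate}
\end{lem}

\begin{proof}
(1) As a $k(\langle u\rangle\times G)$-module, $kA$ is a non-projective summand of a module induced from $\langle(u,u)\rangle$. So its variety is a line. Now apply Proposition~\ref{prop:points} to the equivalence between categories of right modules.

(2) Suppose that $\mu(g,h)\neq0$ and $(g_p,h_p)\neq1$. Then $M$ is not projective over $\langle(g_p,h_p)\rangle$, and so not over its subgroup of order $p$. Since $M$ is projective over $G\times1$ and $1\times H$, the elements $g_p$ and $h_p$ have the same order.

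The elements $uz$ with $z\in Z$ are pairwise non-conjugate, so some $\chi\in\Irr(A)$ has $\chi(u)\neq0$. Hence $\mu(u,h)\neq0$ for some $h$, and we can take $v=h_p$. Uniqueness follows from Quillen's stratification.

(3) The proof of (2) shows that, whenever $\mu(g,h)\neq0$, the element $g_p$ is conjugate to $u$ if and only if $h_p$ is conjugate to $v$. So $M\delta_v=\delta_uM$.

Let $\chi$ be a character of $A$ of degree prime to $p$. Then $\chi(u)\in\cO^\times$, so $\langle\kappa_u,\chi\rangle$ is a unit multiple of $|C_G(u)|^{-1}$. The function corresponding to $\kappa_u$ on $H$ is $\cO$-valued and supported on the section of $v$. Its inner product with any character therefore lies in $|C_H(v)|^{-1}\cO$. Hence $|C_G(u)|_p\leq|C_H(v)|_p$, and equality follows by symmetry.

(4) As $M$ is balanced, it sends the regular character of $B$ to a multiple of that of $A$. So $M\kappa_1=c\kappa_1$, and $c$ is a unit because $\cO$-valued functions correspond. Let $\xi$ be the character of $X_0$ divided by its degree. Then $\xi$ and $M\xi$ are $\cO$-linear combinations of characters, with $\delta_1\xi=\kappa_1$ and $\delta_1M\xi=c\kappa_1$. Evaluating at $1$ gives the first statement.

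Any character $\chi$ satisfies $\chi(us)\equiv\chi(s)\pmod\varpi$ for $s\in C_G(u)$. Hence $\delta_uM\xi\equiv c\kappa_u$ and, similarly, $\delta_v\xi\equiv\kappa_v$ modulo $\varpi$. Now use (3).
\end{proof}

\begin{prop}\label{prop:common}
Let $M$ be balanced. Let $U\lhd G$ and $U'\lhd H$ be elementary abelian $p$-subgroups whose non-trivial elements are unibranch, and suppose that some $u\in U$ has a partner $v\in U'$. Then there are non-trivial subgroups $U_0\leq U$ and $U_0'\leq U'$, normal in $G$ and $H$ respectively, with
\[
I(U_0)M+\varpi M=MI(U_0')+\varpi M.
\]
\end{prop}

\begin{proof}
For a $G$-stable function $\eta:U\to\mathbb Z$, put $\kappa_\eta=\sum\eta(w)\kappa_w$, where $w$ runs over representatives of the $G$-classes in $U$. This function is supported on $UZ$. Hence the largest ideal of $A$ that it maps into an ideal $\fc$ of $\cO$ is
\begin{equation}\label{eq:ext}
\{a\in\cO U\mid\eta(a\,\cO U)\subseteq\fc\}\cdot A.
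\end{equation}

Call $(\fa,\fa')$ a \emph{common pair} if $\fa\lhd\Fp U$ is $G$-stable, $\fa'\lhd\Fp U'$ is $H$-stable, both ideals are proper and non-zero, and $\fa\,kM=kM\,\fa'$. Let $n$ be the number of conjugates of $u$. Apply~(\ref{eq:ideals}), (\ref{eq:ext}) and Lemma~\ref{lem:partner}(4) to $\kappa_u-n\kappa_1$ and $\kappa_v-n\kappa_1$, with $\fc=\pi\cO$. This gives proper ideals with $\fa\,kM=kM\,\fa'$. They are non-zero because $\fa$ contains the sum of the elements of $U$. So common pairs exist, and we choose a maximal one $(\fm,\fm')$. Put $R=kU/\fm kU$ and $R'=kU'/\fm'kU'$.

We first show that all differentials in a minimal free resolution of $\Fp U/\fm$ have entries in $\fm$. Let $\fb\supseteq\fm$ be the proper $G$-stable ideal generated by these entries, and define $\fb'$ likewise. For a $kA$-module $X$ with minimal projective resolution $(P_\bullet,d)$, let $\mathfrak I(X)$ be the smallest ideal of $kA$ with $d(P_{i+1})\subseteq\mathfrak I(X)P_i$ for all $i\geq0$. This construction is Morita invariant, and it depends only on which indecomposable summands occur in $X$. Since $J(kU)kA\subseteq J(kA)$, the functor $kA\otimes_{kU}-$ preserves minimal resolutions. So
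\[
\mathfrak I(kA/\fm kA)=\fb kA\qquad\text{and}\qquad\mathfrak I(kB/\fm'kB)=\fb'kB.
\]
The module $kM\otimes_{kB}(kB/\fm'kB)=kM/\fm kM$ has the same indecomposable summands as $kA/\fm kA$. Therefore $(\fb,\fb')$ is a common pair, and $\fb=\fm$ by maximality.

Next we show that $V_U(R)$ is a subspace of $V_U$. By the previous paragraph, the augmentation $\varepsilon:R\to k$ induces a surjection $\Ext^*_{kU}(R,R)\to\Ext^*_{kU}(R,k)$. Let $\mathfrak j$ be the annihilator of $\varepsilon\in\Ext^*_{kU}(R,k)$ in the polynomial part $\mathcal H$ of $H^*(U,k)$. Then $\mathfrak j$ annihilates all of $\Ext^*_{kU}(R,k)$, so its zero set is $V_U(R)$.

The multiplication $R\otimes R\to R$ is equivariant with respect to the multiplication $m:U\times U\to U$, and it pulls $\varepsilon$ back to $\varepsilon\otimes\varepsilon$. So $m^*(\mathfrak j)$ annihilates $\varepsilon\otimes\varepsilon$. By the K\"unneth formula,
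\[
m^*(\mathfrak j)\subseteq\mathfrak j\otimes\mathcal H+\mathcal H\otimes\mathfrak j.
\]
Thus the cone $V_U(R)$ is closed under addition and is a subspace. It is $G$-stable and defined over $\Fp$, and it is non-zero because $R$ is not projective. So $V_U(R)=V_{U_0}$ for a non-trivial $U_0\lhd G$. Similarly $V_{U'}(R')=V_{U_0'}$ for a non-trivial $U_0'\lhd H$.

Let $1\neq w\in U_0$. Then $kM/\fm kM\cong kM\otimes_{kU'}R'$ is not projective over $\langle w\rangle$, so $kM\otimes_kR'$ is not projective over $\langle w\rangle\times U'$. Hence $V_{\langle w\rangle\times U'}(M)$ meets $V_{\langle w\rangle\times U_0'}$ non-trivially, and the partners of $w$ lie in $U_0'$. By symmetry, taking partners is a bijection between the non-trivial $G$-classes in $U_0$ and the non-trivial $H$-classes in $U_0'$. The result follows by applying Lemma~\ref{lem:partner}(4), (\ref{eq:ideals}) and~(\ref{eq:ext}) to the characteristic functions of $U_0$ and $U_0'$, with $\fc=\varpi\cO$.
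\end{proof}

\begin{prop}\label{prop:scalar}
Let $A$ and $B$ be standard blocks. Let $U\lhd G$ and $U'\lhd H$ be elementary abelian $p$-subgroups with $I(U)M+\varpi M=MI(U')+\varpi M$. Then $U$ acts by scalars on $L=M/MI(U')$.
\end{prop}

\begin{proof}
Let $1\neq u\in U$ and $C=\langle u\rangle$. Then $(u-1)/\varpi$ is an endomorphism of $L$. Its possible eigenvalues $(\zeta^i-1)/\varpi$ are distinct modulo $\pi$, so $L$ is the direct sum of the eigenlattices of $u$. In particular $M$ is not projective over $C\times U'$, so $u$ has a partner $v\in U'$.

Put $G_1=C_G(u)$ and $H_1=C_H(v)$. Let $(e_i)$ and $(f_j)$ represent the conjugacy classes of primitive idempotents in the blocks $\cO G_1e_\varphi$ and $\cO H_1e_{\varphi'}$. By Lemma~\ref{lem:lines}(2), the restriction of $e_iM$ to $C\times H_1$ has a summand $Y_i$, whose variety is the line of $\langle(u,v)\rangle$, such that $\Ind Y_i$ is stably isomorphic to $e_iM$. For both $\Ind Y_i$ and $e_iM$, the group $C$ acts trivially on the $U'$-coinvariants modulo $\pi$. So neither has a projective summand, and
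\begin{equation}\label{eq:ind}
e_iM\cong Y_i\otimes_{\cO H_1}\cO H.
\end{equation}
Let $a_{ij}$ be the multiplicity of $f_j\cO H_1$ in the right module $Y_i$. Summing over the simple $kB$-modules $S$, define positive integers
\[
d_i=\sum_S\dim e_i(M\otimes_BS),\qquad d_j'=\sum_S\dim f_jS.
\]
Then~(\ref{eq:ind}) gives $d_i=\sum_ja_{ij}d_j'$.

The element $z=(u,v)$ acts as an $\cO H_1$-endomorphism of $Y_i$. The coefficient of the class of $h$ in its Hattori--Stallings trace is a multiple of the value of the character of $Y_i$ at $(u,vh)$. As in the proof of Lemma~\ref{lem:partner}(2), this value is zero unless $vh_p$ is $H_1$-conjugate to $v$, that is, unless $h$ is $p$-regular. So $\tr(z)=\sum_jt_{ij}f_j$ modulo commutators, for some $t_{ij}\in K$.

We can compute the $t_{ij}$ after factoring out $U'$. On $Y_i/Y_iI(U')$ the element $z$ acts as $u$, and its eigenlattices are direct summands. Hence $t_{ij}$ is a sum of $a_{ij}$ roots of unity, which are the eigenvalues of $u$ on the corresponding indecomposable summands. For $\chi'\in\Irr(B)$ and $\chi=M\chi'$, (\ref{eq:ind}) now gives
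\[
\chi(ue_i)=\sum_jt_{ij}\chi'(vf_j).
\]

The same argument for $M^*$ yields matrices $a'$ and $t'$. The numbers $\chi(ue_i)$ are generalised decomposition numbers, and their columns are linearly independent. So $tt'=1$ and $t't=1$. Therefore all diagonal entries of the non-negative integer matrices $aa'$ and $a'a$ are positive. As $aa'd=d$ and $a'ad'=d'$, both are identity matrices, and so $a$ is a permutation matrix.

After renumbering, $\chi(ue_i)=\omega_i\chi'(vf_i)$, where $u$ acts on $Y_i/Y_iI(U')$ as the scalar $\omega_i$. By~(\ref{eq:ind}) it also acts as $\omega_i$ on $e_iL$. The orthogonality relations for generalised decomposition numbers show that the Cartan invariants of the two centraliser blocks satisfy $c_{ij}=\omega_i\omega_j^{-1}c'_{ij}$. Since the Cartan matrix of a block is non-negative and indecomposable, all the $\omega_i$ are equal.
\end{proof}

\section{Weiss' condition and the main theorem}\label{sec:main}

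As in~\cite{li,lm}, we pass from information about ideals to information about sources by means of Weiss' theorem~\cite{we}. For our coefficient rings it is~\cite[Theorem 1.2]{msz}.

\begin{thm}[Weiss]\label{thm:weiss}
Let $P$ be a finite $p$-group, $N\lhd P$ and $X$ an $\cO P$-lattice. If $X$ is free over $\cO N$ and $X^N$ is a permutation $\cO(P/N)$-module, then $X$ is a permutation $\cO P$-module.
\end{thm}

Note that $X^N\cong X/I(N)X$ in this situation. Until the end of the proof of Theorem~\ref{thm:bal}, we keep the notation of \S\ref{sec:sec} and assume that $A$ and $B$ are standard blocks.

Call normal $p$-subgroups $N\lhd G$ and $N'\lhd H$ \emph{matched} if $I(N)M=MI(N')$. We then use bars for quotients by $N$ and $N'$. Thus $\ol M=M/I(N)M$ is a Morita bimodule for $\ol A=\cO\ol Ge_\varphi$ and $\ol B=\cO\ol He_{\varphi'}$, and it is balanced if $M$ is. For an isomorphism $\tau:N\to N'$ put $\Delta\tau=\{(x,\tau(x))\mid x\in N\}$.

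\begin{lem}\label{lem:graded}
Let $N$ and $N'$ be matched, and put $T=NC_G(N)$ and $T'=N'C_H(N')$.
\begin{enumerate}
\item $M$ is a permutation $\cO(N\times N')$-module whose point stabilisers have the form $\Delta\tau$. Let $\Xi$ be the set of those $\tau$ that occur, taken modulo inner automorphisms. Then $G/T$ and $H/T'$ both act regularly on $\Xi$.
\item There is a decomposition $k\ol M=\bigoplus_{\tau\in\Xi}M_\tau$ compatible with these actions. Each $M_\tau$ is a Morita bimodule for the reductions $k\ol Te_\varphi$ and $k\ol{T'}e_{\varphi'}$ of two standard blocks.
\item Every normal subgroup of $G$ contained in $N$ is matched with a subgroup of $N'$ of the same order.
\end{enumerate}
\end{lem}

\begin{proof}
$M$ is free over $N$ and over $N'$, and $N\times N'$ acts trivially on both modules of coinvariants. The first statement of (1) therefore follows from Theorem~\ref{thm:weiss}.

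Let $M_\tau$ be the image of $M^{\Delta\tau}$ in $k\ol M$. It is spanned by the images of those orbits of basis elements on which $\Delta\tau$ has a fixed point. So $k\ol M=\bigoplus_\tau M_\tau$, and $G\times H$ permutes the summands as it permutes $\Xi$. Clearly $G/T$ and $H/T'$ act freely on $\Xi$.

It follows that an element of $k\ol A=\operatorname{End}_{k\ol B}(k\ol M)$ preserves every $M_\tau$ if and only if it lies in $k\ol Te_\varphi$. The projection onto the sum of the $M_\tau$ in one $H$-orbit is thus a central idempotent of $k\ol Te_\varphi$. But $\ol T\cong C_G(N)/Z(N)$ is standard by Lemma~\ref{lem:std}. Hence $H$ is transitive on $\Xi$, and by symmetry so is $G$. We now see that $M_\tau$ is projective over each of $k\ol Te_\varphi$ and $k\ol{T'}e_{\varphi'}$, with the other as its endomorphism ring. This proves (1) and (2).

If $N_0\leq N$ is normal in $G$, then $N_0'=\tau(N_0)$ is independent of $\tau\in\Xi$, by the transitivity of $G$. So $N_0'\lhd H$, and $I(N_0)M=MI(N_0')$ by (1).
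\end{proof}

By a \emph{twist} of $M$ we mean its tensor product with a linear character of $G$ of $p$-power order. A twist of a balanced bimodule is balanced.

\begin{prop}\label{prop:centric}
Let $M$ be balanced. After replacing $M$ by a twist, there are matched subgroups $N$ and $N'$ with $C_G(N)\leq NZ$ and $C_H(N')\leq N'Z'$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:partner}(4), $M\otimes_BX_0$ has rank prime to $p$. After a twist we may therefore assume that $p$-elements of $G$ act on it with determinant $1$. Choose matched subgroups $N$ and $N'$ of maximal order, and use the notation of Lemma~\ref{lem:graded}. If $\ol T=Z$, then $k\ol{T'}e_{\varphi'}$ is semisimple. The standard group $\ol{T'}$ then equals $Z'$, and we are done. So suppose that $\ol T\neq Z$, and hence that $O_p(\ol T)\neq1$.

Put $U=\Omega_1(Z(O_p(\ol T)))$ and $U'=\Omega_1(Z(O_p(\ol{T'})))$. As a module for $\ol T\times\ol H$, $k\ol M$ is induced from $M_\tau$. By Lemma~\ref{lem:partner}(1) applied to $M_\tau$, every element of order $p$ in $\ol T$ is unibranch for $\ol M$, and its partners lie in $\ol{T'}$. The same holds with the two sides exchanged.

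Choose $1\neq u\in U$ central in a Sylow $p$-subgroup of $\ol G$. By Lemma~\ref{lem:partner}(3), a partner $v$ of $u$ is central in a Sylow $p$-subgroup of $\ol H$. So $v$ centralises $O_p(\ol{T'})$, and $v\in U'$ because $\ol{T'}$ is standard. Proposition~\ref{prop:common}, applied to $\ol M$, now gives normal $p$-subgroups $N_1>N$ and $N_1'>N'$, with $N_1/N$ and $N_1'/N'$ elementary abelian, such that
\begin{equation}\label{eq:cong}
I(N_1)M+\varpi M=MI(N_1')+\varpi M.
\end{equation}

By Lemma~\ref{lem:graded}(3), $\Phi(N_1)\leq N$ is matched with some $\Phi'\leq N'$. Recall that $x\in N_1$ lies in $\Phi(N_1)$ if and only if $x-1\in J(kN_1)^2$. By~(\ref{eq:cong}), $J(kN_1)^2kM=kMJ(kN_1')^2$, and hence $\Phi'\leq\Phi(N_1')$. By symmetry $|\Phi(N_1')|\leq|\Phi(N_1)|$, so $\Phi'=\Phi(N_1')$.

The groups $G/\Phi(N_1)$ and $H/\Phi(N_1')$ are standard by Lemma~\ref{lem:std}. Proposition~\ref{prop:scalar}, applied to them, shows that $N_1$ acts on $M/MI(N_1')$ through a linear character $\lambda$. It then acts through $\lambda$ on $M\otimes_BX_0$ as well, and taking determinants gives $\lambda=1$. So $I(N_1)M\subseteq MI(N_1')$. These are pure sublattices of $M$ with the same reduction, by~(\ref{eq:cong}), and so they are equal. This contradicts the maximality of $N$.
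\end{proof}

The next lemma is a variant of Minkowski's argument on torsion in congruence subgroups.

\begin{lem}\label{lem:coc}
Let a finite $p$-group $S$ act on an $\cO$-order $\Lambda$, permuting an $\cO$-basis. Let $0\neq a\in p\cO$ and let $y\mapsto w_y=1+ac_y$ be a $1$-cocycle $S\to1+a\Lambda$.
\begin{enumerate}
\item If $p$ is odd or $a\in p\pi\cO$, then $w$ is the coboundary of an element of $1+a\Lambda$.
\item If $p=a=2$ and $S=\langle y\rangle$ has order $2$, then $c_y\in c_0+(y-1)\Lambda+\pi\Lambda$ for some $c_0\in\Lambda^S$ whose image in the Brauer quotient $\Lambda(S)$ is idempotent.
\end{enumerate}
\end{lem}

\begin{proof}
First let $S=\langle y\rangle$ have order $p$, and put $c=c_y$. The cocycle relation gives
\[
\sum_{i=0}^{p-1}y^i(c)+a\sum_{i<j}y^i(c)y^j(c)\equiv0\pmod{a^2}.
\]
Reducing modulo $\pi$, we see that $c\in c_0+(y-1)\Lambda+\pi\Lambda$, where $c_0$ is a combination of fixed basis elements. Replacing $w$ by a cohomologous cocycle, we may assume that $c\equiv c_0\pmod\pi$. Let $\operatorname{pr}$ be the projection onto the span of the fixed basis elements. Applying it to the relation above gives
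\[
pc_0+a\binom p2\operatorname{pr}(c_0^2)\equiv0\pmod{p\pi}.
\]
This proves (2). In case (1) it gives $c_0\equiv0\pmod\pi$. We may then replace $a$ by $a\pi$ and repeat, and the process converges.

For general $S$ in (1), choose a normal subgroup $S_0$ of index $p$. By induction we may assume that $w$ is trivial on $S_0$. Now apply the above to $S/S_0$ acting on $\Lambda^{S_0}$.
\end{proof}

The first part of the next proof follows the strategy of the $F^*$-theorem. In particular, for $p=2$ the idea of examining the centraliser of $N'$ modulo $4$ appears in Hertweck~\cite[\S2]{he}.

\begin{thm}\label{thm:bal}
Let $p$ be any prime and $M$ a balanced Morita bimodule for standard blocks of $G$ and $H$. Then $M$ is induced from a linear character of a subgroup $\Sigma_0\leq G\times H$ containing $Z\times Z'$, where $\Sigma_0/(Z\times Z')$ is the graph of an isomorphism $G/Z\to H/Z'$. In particular, $M$ has linear source.
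\end{thm}

\begin{proof}
The conclusion is unaffected by twists, so we may take $N$ and $N'$ as in Proposition~\ref{prop:centric}. Each $M_\tau$ then has dimension one. Fix $\tau$, and choose $m\in M^{\Delta\tau}$ with non-zero image in $M_\tau$. By Lemma~\ref{lem:graded} and Nakayama's lemma, $M$ is the free right $B$-module on $m$. Define an isomorphism $\theta:A\to B$ by $am=m\theta(a)$. It extends $\tau$.

Put $\Sigma=N_{G\times H}(\Delta\tau)$. By Lemma~\ref{lem:graded}(1), $\Sigma$ projects onto both $G$ and $H$, and so it induces an isomorphism $G/NZ\cong H/N'Z'$. Let $S$ be a Sylow $p$-subgroup of $\Sigma$. Its projections $S_G$ and $S_H$ are Sylow $p$-subgroups of $G$ and $H$.

\medskip\noindent\emph{Step 1: a cocycle.} Let $\Sigma$ act on $\ol B$ by conjugation through $H$. For $y=(g,h)\in\Sigma$ the element $\theta(g)h^{-1}$ centralises $N'$. Its image $w_y$ in $\ol B$ defines a $1$-cocycle on $\Sigma$. The centraliser of $N'$ in $B$ is spanned by $N'$-orbit sums, so
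\begin{equation}\label{eq:orbit}
w_y\in\sum_{x\in H}|N':C_{N'}(x)|\,\cO\,\ol xe_{\varphi'}.
\end{equation}
As $C_H(N')\leq N'Z'$, each $w_y$ is a scalar modulo $p\ol B$. These scalars define a homomorphism $\nu:\Sigma\to(\cO/p\cO)^\times$.

The map $y\mapsto\det(w_y|X_0)$ is a linear character of $\Sigma$ whose $p$-part factors through $G/NZ$. After twisting $M$ by a character of $G/NZ$, we may assume that it is trivial on $S$. Since $X_0$ has rank prime to $p$, $\nu$ is then trivial on $S$. So $\nu$ lifts to a character of $\Sigma$ of $p'$-order. Dividing $w$ by this lift, we may assume that $w$ takes values in $1+p\ol B$. This changes neither $w|_S$ nor~(\ref{eq:orbit}).

\medskip\noindent\emph{Step 2: $w|_S$ is a coboundary.} For odd $p$ this is Lemma~\ref{lem:coc}(1). Let $p=2$, and let $c_y$ be the image of $(w_y-1)/2$ in $k\ol B$. Then $c$ is an additive cocycle on $\Sigma$. For $y=(g,h)\in S$, let $\Br_y:k\ol B\to kC_{\ol H}(\ol h)e_{\varphi'}$ be truncation, and put $b_y=\Br_y(c_y)$. This element does not change if $c$ is altered by a coboundary.

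By Shapiro's lemma, $c$ is a coboundary on a subgroup $S_0\leq S$ if $b_y=0$ for all $y\in S_0$. In that case $w|_{S_0}$ is cohomologous to a cocycle with values in $1+2\pi\ol B$. By Lemma~\ref{lem:coc}(1) it is then the coboundary of an element of $1+2\ol B$. So it suffices to prove that $b_y=0$ for all $y\in S$, and we use induction on the order of $y$.

Let $y\neq1$. If $|N':C_{N'}(x)|\leq2$, then the $2'$-part of $x$ centralises $N'$ and lies in $Z'$. So by~(\ref{eq:orbit}), $b_y$ is a combination of elements $\ol xe_{\varphi'}$ with $x$ a $2$-element. If $y'\in\Sigma$ commutes with $y$ modulo $N\times N'$, then $(y'-1)c_y=(y-1)c_{y'}$, so $y'$ fixes $b_y$. Every element of $C_{\ol H}(\ol h)$ is the image of such a $y'$, because $Z$ is a central $p'$-group. Hence $b_y$ is central in $kC_{\ol H}(\ol h)e_{\varphi'}$.

By the inductive hypothesis, we may alter $w$ by a coboundary so that it is trivial on $\langle y^2\rangle$. Lemma~\ref{lem:coc}(2), applied to the fixed points of $y^2$ on $\ol B$, shows that $b_y$ is idempotent. Central idempotents are supported on $2$-regular elements, so $b_y$ is $0$ or $1$.

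Suppose that $b_y=1$. Then Lemma~\ref{lem:coc}(2) also gives $c_y\in1+(y-1)k\ol B$, as relative traces from $\langle y^2\rangle$ to $\langle y\rangle$ lie in $(y-1)k\ol B$. So $c_y$ has non-zero trace on $kX_0$. This contradicts $\det(w_y|X_0)=1$. Hence $b_y=0$.

\medskip\noindent\emph{Step 3: $M$ has trivial source.} By Step 2 there is $\gamma\in\ol B^\times$ with $g\,\ol m\gamma=\ol m\gamma\,h$ for all $(g,h)\in S$. Thus $\ol M$ is isomorphic to $\ol B$, with $S_G$ acting on the left through a homomorphism to $S_H/N'$. In particular it is a permutation module for $S_G\times S_H$. By Theorem~\ref{thm:weiss}, applied to the normal subgroup $1\times N'$, so is $M$.

\medskip\noindent\emph{Step 4: the subgroup $\Sigma_0$.} The Brauer quotient $W=M(\Delta\tau)$ is a $k\Sigma$-module. It is free of rank one over each of $F=Z(N)\times1$ and $F'=1\times Z(N')$. For a generator $x$ of $W$ over $kF$, write $yx=\lambda(y)\rho(y)x$ with $\lambda(y)\in k^\times$ and $\rho(y)\in1+J(kF)$. Then $\lambda$ is a character of $\Sigma$ and $\rho$ is a cocycle.

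If we take $x$ in an $S$-stable basis, then $\rho(S)\subseteq F$. So the class of $\rho$ in $H^1(\Sigma,(1+J(kF))/F)$ vanishes on a Sylow $p$-subgroup, and hence vanishes. We may therefore choose $x$ with $\rho(\Sigma)\subseteq F$. The stabiliser $\Sigma_0$ of $kx$ is then a complement to both $F$ and $F'$ in $\Sigma$. It contains $\Delta\tau$ and $Z\times Z'$, and $W\cong\Ind_{\Sigma_0}^\Sigma\lambda$. In particular $\Sigma_0/(Z\times Z')$ is the graph of an isomorphism $G/Z\to H/Z'$.

Lift $\lambda$ to a character of $p'$-order over $\cO$, and put $M_0=\Ind_{\Sigma_0}^{G\times H}\lambda$. This $A$-$B$-bimodule is free of rank one on each side, and so is a Morita bimodule. It has trivial source, with vertex a Sylow $p$-subgroup $S_0$ of $\Sigma_0$, and $M_0(\Delta\tau)\cong W$. Since $\Delta\tau=S_0\cap(N\times N')$, the normaliser of $S_0$ in $G\times H$ lies in $\Sigma$. Hence $M(S_0)\cong W(S_0)\cong M_0(S_0)$ as modules for this normaliser. By Brou\'e's parametrisation of trivial source modules~\cite{br85}, $M\cong M_0$.
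\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
For $i=1,2$, let $b_i$ be a block of $\cO G_i$ with defect group $D_i$, and let $N_i$ be a normal $p$-subgroup of $G_i$ with $C_{D_i}(N_i)\leq N_i$. If $p=2$, assume that both $N_i$ are quaternion-free or that $N_i=D_i$ for both $i$. Then every Morita $b_1$-$b_2$-bimodule has endopermutation source. It has linear source if, for each $i$, either $N_i=D_i$ or $C_{G_i}(N_i)\leq N_iZ(G_i)$.
\end{thm}

\begin{proof}
We first replace each block by a standard one, and drop the index $i$ while doing so. By the Fong--Reynolds reduction, which is given by a trivial source bimodule, we may assume that $b$ covers a $G$-stable block $e$ of $T=NC_G(N)$. Then $e$ has defect group $D\cap T=N$, and so it is nilpotent.

The K\"ulshammer--Puig theorem~\cite[Theorems 1.8 and 1.12]{kp} provides an extension $L$ of $G/T$ by $N$, inducing the given outer action, with the following property: a source algebra of $b$ is the tensor product of a twisted group algebra of $L$ and the endomorphism algebra of an endopermutation module. Here $C_L(N)\leq N$, since $G/T$ embeds in $\operatorname{Out}(N)$. The twisted group algebra is a standard block of a central $p'$-extension of $L$, in which $N$ is large. So $b$ is Morita equivalent to this standard block via a bimodule with endopermutation source (see~\cite[\S9.11]{lin}).

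If $N=D$, then $b$ is even source algebra equivalent to a standard block of a group with normal Sylow $p$-subgroup $D$, by~\cite{ku} and~\cite[Theorem 6.14.1]{lin}. If $C_G(N)\leq NZ(G)$, then $b$ is itself standard and $N$ is large.

Morita bimodules with endopermutation source are closed under composition and inversion, as are those with linear source~\cite[\S2]{bkl}. It is therefore enough to show that any Morita bimodule for the two standard blocks has linear source. Such a bimodule is balanced, by Theorem~\ref{thm:dim} or Lemma~\ref{lem:normal}, and so Theorem~\ref{thm:bal} applies.
\end{proof}

\begin{cor}\label{cor:main}$ $
\begin{enumerate}
\item Let $G$ and $H$ each have a normal $p$-subgroup that contains its own centraliser and is quaternion-free if $p=2$. Then every Morita equivalence between $\cO G$ and $\cO H$ is given by a group isomorphism followed by tensoring with a linear character.
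\item If $p$ is odd, then every Morita equivalence between blocks of maximal defect of $p$-constrained groups has endopermutation source.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the case $Z=Z'=1$ of Theorems~\ref{thm:dim} and~\ref{thm:bal}.

For (2), let $b$ be such a block of $G$, and let $G_0$ be the stabiliser of a block of $O_{p'}(G)$ covered by $b$. Then $G_0$ contains a Sylow $p$-subgroup of $G$, and hence contains $O_{p',p}(G)$. So $G_0/O_{p'}(G)$ has a normal $p$-subgroup containing its own centraliser. Fong's reductions give a Morita bimodule with endopermutation source between $b$ and a block of a central $p'$-extension of $G_0/O_{p'}(G)$. This block is standard, and we conclude as in Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
We do not know whether Theorem~\ref{thm:main} holds for $p=2$ with no restriction on the $N_i$. By Theorem~\ref{thm:bal}, it would be enough to show that every Morita bimodule for two standard $2$-blocks is balanced. Our proof of Theorem~\ref{thm:dim} needs a regular elementary abelian subgroup, and $\mathrm{SL}_2(3)$ shows that a standard group need not have one when $p=2$.
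\end{rem}

\end{document}
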